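\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RK}{R_{\mathrm K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{On the rigidity and density of generic Krammer representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
I.~Marin proved that the Krammer representation of an Artin group of type ADE
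is the monodromy of an explicit KZ-system, and that its image is Zariski-dense
in the general linear group. We give short proofs of both statements, uniform
in the type. They rest on the fact that a quadratic polynomial in an Artin
generator has rank one. They use no Birman--Wenzl--Murakami algebra, no
classification of simple Lie algebras and no induction on the rank. We also
obtain, without a computer, Marin's dense embeddings of the other irreducible
spherical Artin groups.

\section{Introduction}

The Artin group of a finite Coxeter group $W$ is the fundamental group of the
space of regular orbits of $W$. Its representations can therefore be produced
by matrices satisfying the braid relations, or by the monodromy of differential
systems. The Krammer representation is usually given in the first way. For braid
groups it goes back to Lawrence \cite{La}, and Bigelow and Krammer proved it
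faithful \cite{Bi,Kr}. Cohen and Wales \cite{CW} and Digne \cite{Di} extended
both the construction and its faithfulness to types ADE.

The main results of Marin's paper \cite{M1}, its Theorems A and B, realize this
representation by monodromy and show that it is Zariski-dense. The first is
proved there through cubic Hecke algebras, asymptotics of the monodromy in
codimension two, and the representation theory of generalized BMW algebras
\cite{CGW}. The second is deduced from an induction on the rank, which uses the
classification of simple Lie algebras and is started by computer. In \cite{M2},
Marin extends the differential system to complex reflection groups and gives a
case-free proof of density for its generic monodromy. For the identification
with the Krammer representation, that paper relies on \cite{M1}. In type A,
Stoimenow \cite{St} proves density in the unitary group by means of Dynkin's
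classification of maximal subgroups.

Our purpose is to derive both theorems from one elementary property. In either
representation an Artin generator $\sigma$ has eigenvalues among $q,-q^{-1},t$,
and
\[
e=(\sigma-q)(\sigma+q^{-1})
\]
has rank one. As a result, the function $b\mapsto\operatorname{tr}(eb)$
satisfies a skein relation, which determines it order by order in the
deformation parameter. This gives the identification. Moreover, $e$ lies in the
Lie algebra of the Zariski closure, and a Lie algebra of matrices is stable under
multiplication by any rank one projector that it contains. This gives the
density, independently of the identification.

Several ingredients have appeared before. The rank one property is noted in the
proof of \cite[Prop.~3.2]{CW}. Chen \cite{Ch} uses the scalars
$\operatorname{tr}(eb)$ to define BMW algebras of dihedral type. The skein
relation is of the kind familiar from the Kauffman polynomial. The simple
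eigenvalue $t$ serves in \cite{St} to prove irreducibility. Finally, the use of
tori and pseudo-reflections to recognize a classical group is a known method, due
to Kostant, Beukers--Heckman, Gabber and Katz among others \cite{Kos,BH,Ka}.
Lemma~\ref{lie} below is an elementary instance of it.

\medskip

Section 2 fixes the notation and states the results. Section 3 establishes the
two facts that we need about the infinitesimal representation. The
identification is proved in Section 4 and the density in Section 5. Section 6 is
a complement, which treats the types that are not simply laced.

\section{Notation and presentation of the results}

\subsection{Artin groups and the Krammer representation}

Let $W$ be a finite irreducible Coxeter group with simple reflections
$s_1,\dots,s_n$. Let $B$ be its Artin group, with generators
$\sigma_1,\dots,\sigma_n$ and projection $\pi:B\to W$. For $k\ge1$ put
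$C_W^k=\langle\sigma_1^{2k},\dots,\sigma_n^{2k}\rangle$.

Unless otherwise stated, $W$ is of type ADE. We write $s=s_1$ and
$\sigma=\sigma_1$. All the $\sigma_i$ are conjugate, so $\ker\pi$ is the normal
closure of $\sigma^2$. Let $\RR$ be the set of reflections and $N=\#\RR$. Let
$V$ be the complex vector space with basis $(v_u)_{u\in\RR}$, on which $W$ acts by
$wv_u=v_{wuw^{-1}}$. We also index this basis by the positive roots, the simple
ones being $\alpha_1,\dots,\alpha_n$.

Fix $m\in\C\setminus\Q$ and put
\[
\MM=\C[[h]],\quad K=\C((h)),\quad q=\exp(h),\quad t=\exp(mh),\quad \nu=q^{-1}-q,
\]
\[
Q(X)=(X-q)(X+q^{-1})=X^2+\nu X-1 .
\]
The monomials $q^at^b$, for $a,b\in\Z$, are distinct exponentials, so $q$ and $t$
are algebraically independent.

The Krammer representation $\RK$ of $B$ on $V[[h]]$ is given by
$\sigma_iv_{\alpha_i}=tv_{\alpha_i}$ and, for $\beta\neq\alpha_i$,
\begin{equation}\label{kram}
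\sigma_iv_\beta=c_{i,\beta}\,v_{\alpha_i}+
\begin{cases}
v_{\beta-\alpha_i}&\text{if }(\alpha_i,\beta)=1,\\
q\,v_\beta&\text{if }(\alpha_i,\beta)=0,\\
v_{\beta+\alpha_i}-\nu\,v_\beta&\text{if }(\alpha_i,\beta)=-1,
\end{cases}
\end{equation}
for certain $c_{i,\beta}\in\nu t\,\Z[q^{\pm1}]$ whose values we shall not need.
These are the matrices of \cite[Thm.~1.2 and Cor.~3.3(iv)]{CW}, taken at the
parameters $(q^{-1},q^3t)$ and multiplied by $q$, which is the normalization of
\cite{CGW,M1}. By \cite{CW,Di}, $\RK$ is faithful. As in \cite{M1}, this is used
only to know that the dense representations below are embeddings.

\subsection{Monodromy representations}

Call two reflections \emph{adjacent} if they do not commute. This makes $\RR$ a
connected graph, because the Coxeter diagram is connected and no root is
orthogonal to all simple roots. Let $A\in\End(V)$ be its adjacency matrix, and let
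$(\ |\ )$ be the $W$-invariant symmetric bilinear form with matrix $(m-1)I-A$.
Marin's operators are
\[
\tau_u(v)=uv+(v_u|v)\,v_u\qquad(u\in\RR,\ v\in V).
\]
They satisfy $w\tau_uw^{-1}=\tau_{wuw^{-1}}$. Let $\ell_u$ be a linear form
defining the hyperplane of $u$. On the complement of the complexified hyperplanes,
consider the $W$-equivariant form
\[
\omega=\frac{h}{\pi\ii}\sum_{u\in\RR}\tau_u\,\mathrm d\log\ell_u .
\]
The factor $1/\pi\ii$ only rescales $h$. By the classical criterion (see
\cite{Koh}), $\omega$ is integrable if, for every parabolic subgroup $W_0$ of
rank two, the sum of the $\tau_u$ over $u\in\RR\cap W_0$ commutes with each of its
terms. We check this in Lemma~\ref{flat}. The monodromy of
$\mathrm dF=\omega F$ is then a representation $R$ of $B$ on $V[[h]]$, which
reduces modulo $h$ to the action of $W$.

\subsection{Results on the Krammer representation}

The following statements are Theorems A and B of \cite{M1}.

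\begin{theorem}\label{t1}
For $W$ of type ADE and every $m\notin\Q$, the representations $R$ and $\RK$ are
isomorphic.
\end{theorem}

\begin{theorem}\label{t2}
For $W$ of type ADE and every $m\notin\Q$, each of $R$ and $\RK$ embeds $B$ as a
Zariski-dense subgroup of $GL_N(K)$. The image of $C_W^k$ is Zariski-dense for
every $k\geq1$.
\end{theorem}

Our isomorphism is defined over $\MM$, and not only over $K$. Theorem~\ref{t2}
implies that $\RK(B)$ is also dense over the subfield $\Q(q,t)$.

\subsection{Consequences for Artin--Tits groups}

The same method proves Theorem 4 of \cite{M1}.

\begin{theorem}\label{t3}
The Artin group of any finite irreducible Coxeter group $W$ embeds in some
$GL_d(K)$ in such a way that all the subgroups $C_W^k$ are Zariski-dense.
\end{theorem}

The group-theoretic applications in \cite{M1} are deduced from these three
theorems, and we do not change those deductions.

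\section{The infinitesimal Krammer representation}

\begin{lemma}\label{nondeg}
The form $(\ |\ )$ is nondegenerate.
\end{lemma}

\begin{proof}
The map $r\mapsto rur=uru$ permutes the reflections $r$ adjacent to $u$. Hence
$\sum_{r\in\RR}r$ acts on $V$ as $A+cI$, where $c$ is the number of reflections
commuting with a given one (compare \cite[\S3.4]{M1}). On an irreducible module of
character $\chi$, this class sum acts by $N\chi(s)/\chi(1)$, which is rational
since $s^2=1$. So the eigenvalues of $A$ are rational, and $m-1$ is not one of
them.
\end{proof}

\begin{lemma}\label{flat}
The form $\omega$ is integrable.
\end{lemma}

\begin{proof}
Let $T$ be the sum of the $\tau_r$ over the reflections of a rank two parabolic
subgroup, and let $u$ be one of these reflections. In type $A_1\times A_1$ we have
$Tv_u=(m+1)v_u$. In type $A_2$, with reflections $u,r,r'$, we have
\[
Tv_u=mv_u+(v_{r'}-v_r)+(v_r-v_{r'})=mv_u .
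\]
Thus $v_u$ is an eigenvector of $T$. As $T$ is self-adjoint for $(\ |\ )$, it
commutes with $v\mapsto(v_u|v)v_u$. It also commutes with $u$, hence with
$\tau_u$.
\end{proof}

\section{Identification with the Krammer representation}

\subsection{Deformations of rank one}

\begin{definition}
A \emph{rank one deformation} is an $\MM$-linear action of $B$ on $V[[h]]$ which
reduces modulo $h$ to the action of $W$, and for which there is a vector
$x\equiv v_s \pmod h$ with
\[
\sigma x=tx,\qquad Q(\sigma)\,V[[h]]\subset\MM x .
\]
\end{definition}

\begin{proposition}\label{both}
Both $\RK$ and $R$ are rank one deformations.
\end{proposition}

\begin{proof}
Modulo $h$, formula \eqref{kram} is the action of $s_i$. Modulo $x=v_{\alpha_1}$,
the matrix of $\sigma$ consists of blocks $(q)$ and
$\left(\begin{smallmatrix}-\nu&1\\1&0\end{smallmatrix}\right)$, which are
annihilated by $Q$. This settles the case of $\RK$.

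For $R$, note that $\tau_sv_s=mv_s$ and that $\tau_s=s$ on $V/\C v_s$. So the
operator $s\exp(h\tau_s)$ has the two properties required of $\sigma$, with
$x=v_s$. It remains to recall why $R(\sigma)$ is conjugate to this operator by a
matrix congruent to $1$ modulo $h$.

Take a small disc normal to the hyperplane of $s$ at a generic point of the
corresponding wall, on which $s$ acts by $z\mapsto-z$. There the system reads
$F'=h\big(\tau_s/(\pi\ii z)+g(z)\big)F$, with $g$ holomorphic. Putting
$F=H(z)z^{h\tau_s/\pi\ii}$ turns it into
$H'=h\big([\tau_s,H]/(\pi\ii z)+gH\big)$. Order by order in $h$, this has a unique
holomorphic solution with $H(0)=1$. Uniqueness gives $sH(-z)s=H(z)$, so the
half-turn $\sigma$ acts in the frame $F$ by $s\exp(h\tau_s)$. Finally, $F$ and its
continuation to the base point are congruent to $1$ modulo $h$.
\end{proof}

\subsection{Pairs of reflections}

We use the standard description of stabilizers in $W$ \cite[\S1.12]{Hu}: the
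pointwise stabilizer of a set of vectors is generated by the reflections that it
contains, and is conjugate to a standard parabolic subgroup. We also use that all
reduced words for $w\in W$ define the same lift of $w$ to $B$.

\begin{lemma}\label{lift}
Every reflection $u\neq s$ lifts to a conjugate $\sigma_u$ of $\sigma$ such that
$\sigma\sigma_u=\sigma_u\sigma$ if $su=us$, and
$\sigma\sigma_u\sigma=\sigma_u\sigma\sigma_u$ otherwise.
\end{lemma}

\begin{proof}
The reflections $s,u$ lie in a parabolic subgroup of type $A_1\times A_1$ or
$A_2$. So there are $w\in W$ and $i\ne j$ with $ws_iw^{-1}=s$ and $ws_jw^{-1}=u$.
It suffices to lift $w$ to some $g\in B$ with $g\sigma_i=\sigma g$, and to put
$\sigma_u=g\sigma_jg^{-1}$. If $ws_i=sw$ is longer than $w$, a reduced word for
$w$ gives such a lift. Otherwise, lift $ws_i$ in this way and multiply on the right
by $\sigma_i$.
\end{proof}

Put $\sigma_s=\sigma$. Fix once and for all $b_u\in B$ with
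$b_u\sigma b_u^{-1}=\sigma_u$, taking $b_s=1$, and $b_u=\sigma\sigma_u$ when $u$ is
adjacent to $s$.

Consider now a rank one deformation, and define a linear form $f$ by
\[
Q(\sigma)v=f(v)\,x .
\]
Since $s^2=1$, the values of $f$ on $V[[h]]$ lie in $h\MM$. We have
$f\circ\sigma=tf$ and $f(x)=Q(t)\ne0$. The vectors $x_u=b_ux$ reduce to the $v_u$,
so they form a basis of $V[[h]]$. Over $K$, the image of $Q(\sigma_u)$ is the line
$Kx_u$. This line is therefore preserved by every element commuting with
$\sigma_u$.

The next lemma is the counterpart of the BMW relations checked in
\cite[\S\S4.2--4.3]{M1}.

\begin{lemma}\label{values}
Let $u\neq s$. If $su=us$, then $\sigma_ux=qx$ and $f(x_u)=0$. Otherwise
$f(x_u)=\nu t$.
\end{lemma}

\begin{proof}
Suppose that $su=us$. Then $\sigma_ux=\lambda x$ with $\lambda\equiv1\pmod h$. The
vector $Q(\lambda)x=Q(\sigma_u)x$ lies in $Kx_u$, so $Q(\lambda)=0$ and
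$\lambda=q$. Likewise $\sigma$ preserves $Kx_u$, so $f(x_u)x=Q(\sigma)x_u$ lies in
$Kx_u$ and $f(x_u)=0$.

Suppose that $su\ne us$, and put $y=\sigma_ux$, so that $\sigma y=x_u$. The vectors
$x,x_u,y$ are independent, as they reduce to $v_s,v_u,v_{usu}$. Modulo the
$\sigma_u$-stable line $Kx_u$, the relations $Q(\sigma)y=f(y)x$ and
$Q(\sigma_u)x\in Kx_u$ read
\[
\sigma^2y\equiv y+f(y)x,\qquad \sigma_uy\equiv x-\nu y .
\]
Hence $\sigma_u\sigma^2\sigma_u\,x\equiv x+(f(y)-\nu)y$. The left side lies in $Kx$,
because $\sigma_u\sigma^2\sigma_u$ commutes with $\sigma$ by the braid relation. So
$f(y)=\nu$, and $f(x_u)=f(\sigma y)=\nu t$.
\end{proof}

Modulo $h^2$ we have $Q(t)\equiv2(m-1)h$ and $\nu t\equiv-2h$. The lemma thus gives
$f\equiv2h\,(v_s|\,\cdot\,)$ modulo $h^2$. Put $f_u=f\circ b_u^{-1}$, and write
$x_u\otimes f_u$ for the map $v\mapsto f_u(v)x_u$. Then
\begin{equation}\label{first}
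Q(\sigma_u)=x_u\otimes f_u,\qquad f_u\equiv2h\,(v_u|\,\cdot\,)\pmod{h^2}.
\end{equation}
By Lemma~\ref{nondeg}, \emph{the matrix
$\Gamma=\big(f_u(x_r)\big)_{u,r\in\RR}$ is invertible over $K$}. Its entry
$f_u(x_r)$ is nonzero whenever $u$ and $r$ are equal or adjacent.

\subsection{Rigidity}

\begin{theoA}
Any two rank one deformations are isomorphic over $\MM$.
\end{theoA}

\begin{proof}
Attach to a rank one deformation the function $\phi:B\to h\MM$ given by
$\phi(b)=f(bx)$. The matrix of $b$ in the basis $(x_u)$ is
\[
\Gamma^{-1}\big(\phi(b_u^{-1}b\,b_r)\big)_{u,r},\qquad\text{where }
\Gamma=\big(\phi(b_u^{-1}b_r)\big)_{u,r}.
\]
So it suffices to show that the functions $\phi,\phi'$ of two deformations are
equal. Put $\delta=\phi-\phi'$.

First, \emph{every $w\in W$ has a lift on which $\delta$ vanishes}. The centralizer
of $s$ is the product of $\langle s\rangle$ and the stabilizer of $\alpha_1$, so it
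is generated by the reflections commuting with $s$. Hence $w$ has a lift $b_uz$,
where $u=wsw^{-1}$ and $z$ is a product of elements $\sigma_r$ with $rs=sr$. Each
of these factors multiplies $x$ by $t$ if $r=s$, and by $q$ otherwise. So
$\phi(b_uz)$ is a fixed monomial in $q,t$ times $f(x_u)$. By Lemma~\ref{values},
this does not depend on the deformation.

Next, the identity $\sigma^2-1=x\otimes f-\nu\sigma$ gives the skein relation
\begin{equation}\label{skein}
\phi(a\sigma^2b)-\phi(ab)=\phi(a)\phi(b)-\nu\,\phi(a\sigma b)\qquad(a,b\in B).
\end{equation}
Suppose that $\delta\equiv0\pmod{h^d}$ on $B$, as is the case for $d=1$. Since
$\phi$, $\phi'$ and $\nu$ are divisible by $h$, the right sides of \eqref{skein}
for $\phi$ and for $\phi'$ agree modulo $h^{d+1}$. Therefore
\[
\delta(a\sigma^2b)\equiv\delta(ab)\pmod{h^{d+1}}\qquad(a,b\in B).
\]
As $\ker\pi$ is the normal closure of $\sigma^2$, the function $\delta$ is constant
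modulo $h^{d+1}$ on each fibre of $\pi$. It vanishes somewhere on each fibre, so
$\delta\equiv0\pmod{h^{d+1}}$. By induction, $\delta=0$.
\end{proof}

Together with Proposition~\ref{both}, this proves Theorem~\ref{t1}.

\section{Algebraic envelope of the Krammer representation}

Zariski closures are taken over an algebraic closure $\overline K$ of $K$. A
subgroup of $GL_N(K)$ that is dense in $GL_N(\overline K)$ is dense in $GL_N(K)$.

\begin{lemma}\label{torus}
Let $G\subset GL_N(\overline K)$ be a closed subgroup containing the image of
$\sigma_i^{2k}$ in a rank one deformation, for some $k\ge1$. Then $G$ contains
$\ii\sigma_i$, and its Lie algebra contains $Q(\sigma_i)$.
\end{lemma}

\begin{proof}
The operator $\sigma_i$ is annihilated by $(X-t)Q(X)$, which has simple roots. Write
its spectral decomposition as $\sigma_i=qP_+-q^{-1}P_-+tP_0$, and put
\[
D_i(\lambda,\mu)=\lambda P_++\lambda^{-1}P_-+\mu P_0 .
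\]
Then $\sigma_i^{2kl}=D_i(q^{2kl},t^{2kl})$ for $l\in\Z$. Since $q$ and $t$ are
multiplicatively independent, the points $(q^{2kl},t^{2kl})$ are dense in
$(\overline K{}^\times)^2$. So $G$ contains every $D_i(\lambda,\mu)$, in particular
$D_i(\ii q,\ii t)=\ii\sigma_i$. Differentiating $D_i(1,\mu)$ shows that the Lie
algebra of $G$ contains $P_0=Q(\sigma_i)/Q(t)$.
\end{proof}

\begin{lemma}\label{lie}
Let $E$ be a finite-dimensional vector space in characteristic $0$. Let $(x_u)$ and
$(f_u)$ be bases of $E$ and $E^*$, indexed by the vertices of a connected graph.
Suppose that $f_u(x_r)\neq0$ whenever $u,r$ are equal or adjacent. Then the
$x_u\otimes f_u$ generate the Lie algebra $\gl(E)$.
\end{lemma}

\begin{proof}
Let $\fa$ be the Lie algebra that they generate. It contains the rank one projector
$p=x_u\otimes f_u/f_u(x_u)$. For $y\in\fa$, the operator $pyp$ is a multiple of $p$,
so
\[
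2py=[p,y]+[p,[p,y]]+2pyp\in\fa .
\]
Thus $x_r\otimes f_{r'}\in\fa$ implies $x_u\otimes f_{r'}\in\fa$ for $u$ adjacent to
$r$. By connectedness, $\fa$ contains all the $x_u\otimes f_{r'}$, which span
$\gl(E)$.
\end{proof}

\begin{theoB}
In any rank one deformation, the image of $C_W^k$ is Zariski-dense for every
$k\ge1$.
\end{theoB}

\begin{proof}
Let $G$ be the closure of this image. By Lemma~\ref{torus}, the image of $B$
normalizes $G$, and the Lie algebra of $G$ contains $Q(\sigma)$. It therefore contains
all the $Q(\sigma_u)=x_u\otimes f_u$. The properties of $\Gamma$ noted after
\eqref{first} give the hypotheses of Lemma~\ref{lie}. So this Lie algebra is $\gl_N$,
and $G=GL_N(\overline K)$.
\end{proof}

Since $\RK$ is faithful and $R\simeq\RK$, Theorem~\ref{t2} follows.

\section{Application to Artin--Tits groups}

We prove Theorem~\ref{t3} in the remaining types. The faithful representations are
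those chosen in \cite[\S6.1]{M1}, up to scalars, and the reduction modulo $h$ also
comes from there. The argument below replaces the machine computations in dimensions
$24$, $30$ and $120$.

\subsection{Types $B_n$ and $I_2(p)$}

In type $A_n$, the elements $\sigma_1^2,\sigma_2,\dots,\sigma_n$ are the Artin
generators of a subgroup of type $B_n$ (see \cite{Cr}). Then $C^k_{B_n}$ contains
$C^{2k}_{A_n}$, and Theorem~\ref{t2} applies.

In type $I_2(p)$, $p\ge3$, the two-dimensional Burau representation is faithful
\cite[Prop.~4.1]{LX}. After rescaling both generators by the same scalar, it is
\[
\sigma_1\mapsto\begin{pmatrix}-q^2&cq\\0&1\end{pmatrix},\qquad
\sigma_2\mapsto\begin{pmatrix}1&0\\cq&-q^2\end{pmatrix},\qquad c=2\cos(\pi/p).
\]
It remains faithful, since the determinant forces an element of the kernel to have
exponent sum zero. As $\sigma_i^{2k}$ has eigenvalues $1$ and $q^{4k}$, the Lie
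algebra of the closure of $C_W^k$ contains the rank one operators $\sigma_i-1$.
Lemma~\ref{lie} applies to them, because the matrix
$\left(\begin{smallmatrix}-1-q^2&cq\\cq&-1-q^2\end{smallmatrix}\right)$ is invertible
and has no zero entry.

\subsection{Types $F_4$, $H_3$ and $H_4$}

Let $W'$ be of one of these types, with Artin group $B'$, and let $W$ be of type
$E_6$, $D_6$ or $E_8$ respectively. By \cite{Cr}, $B'$ embeds in $B$ by sending its
generators to the products $\sigma_J=\prod_{j\in J}\sigma_j$ of commuting generators.
In Bourbaki's numbering the sets $J$ are as follows.
\[
\begin{array}{ll}
F_4\subset E_6:&\{2\},\ \{4\},\ \{3,5\},\ \{1,6\}\\
H_3\subset D_6:&\{3,5\},\ \{2,4\},\ \{1,6\}\\
H_4\subset E_8:&\{2,5\},\ \{4,6\},\ \{3,7\},\ \{1,8\}
\end{array}
\]
The $W'$-conjugates of the sets $\{s_j:j\in J\}$ form a partition of $\RR$, whose parts
we call \emph{blocks}. For $F_4$ they are the orbits of the diagram involution $\theta$
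of $E_6$. For $H_3$ and $H_4$ they come from the classical identification of the roots
of $W$ with $\Phi\sqcup\gamma\Phi$, where $\Phi$ is the root system of $W'$ and $\gamma$
is the golden ratio (see for instance \cite{DL}). The blocks then correspond to the
pairs $\{\beta,\gamma\beta\}$, and $W'$ permutes them transitively.

Put $U=V$ in types $H_3,H_4$, and $U=V^\theta$ in type $F_4$. Through $\RK$, the group
$B'$ acts faithfully on $U[[h]]$. For $F_4$ this is \cite[Cor.~3.11]{Di}; see
\cite[\S\S2.2--2.3]{Ca} for a version covering our normalization. We choose $m$
transcendental and put $\epsilon=1/(1-m)$.

Let $\fa$ be the Lie algebra of the closure of $C_{W'}^k$ in this representation. The
proof of Lemma~\ref{torus}, with $\prod_{j\in J}D_j$ in place of $D_i$, shows that $B'$
normalizes $\fa$ and that $\fa$ contains $\sum_{j\in J}Q(\sigma_j)$. For a block $a$,
let $E_a$ be the coordinate projector onto $L_a=\langle v_u:u\in a\rangle$. All operators
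are now restricted to $U$. By \eqref{first} and conjugation, $\fa$ contains for each
block $a$ a matrix over $\MM$ whose reduction modulo $h$ is
\[
p_a=E_a(1+\epsilon A).
\]
Matrices with independent reductions are independent. So it suffices to show that the
$p_a$ generate the Lie algebra $\gl(U)$.

We may regard $\epsilon$ as an indeterminate, and reduce once more. Consider the Lie
algebra generated by the $p_a$ over $\Q(\epsilon)$, and let $\fl$ be the complex span of
the values at $\epsilon=0$ of its elements without a pole there. Then $\fl$ is a Lie
algebra normalized by $W'$, and it suffices to prove that $\fl=\gl(U)$. For $a\ne b$, put
$A_{ab}=E_aAE_b$. We have
\[
[p_a,p_b]=\epsilon\,(A_{ab}-A_{ba})(1+\epsilon A),\qquad
[E_a,A_{ab}-A_{ba}]=A_{ab}+A_{ba}.
\]
Hence $\fl$ contains all the $E_a$ and all the $A_{ab}$.

It is now enough to show that $\fl$ contains the diagonal matrices, in the basis $(v_u)$
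for $H_3,H_4$, and in the basis of block sums for $F_4$. Indeed, $\fl$ then contains the
matrix unit at every nonzero entry of every $A_{ab}$. These units generate
$\mathfrak{sl}(U)$, because $A$ has nonnegative entries, the graph $\RR$ is connected,
and each of its edges joins two distinct blocks.

For $F_4$, the $E_a$ are the diagonal matrix units, and we are done.

For $H_3$ and $H_4$, the parabolic subgroup of type $I_2(5)$ lies in a parabolic subgroup
$\mathfrak S_5$ of $W$, as the symmetry group of a pentagon with vertices $\Z/5$. It gives
five blocks, indexed by $i\in\Z/5$, each made of the transpositions $(i-1\ \ i+1)$ and
$(i-2\ \ i+2)$. In the corresponding bases,
\[
A_{i,i\pm1}=\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad
A_{i,i\pm2}=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
For $y\in\fl\cap\Hom(L_1,L_0)$ and $j\in\{2,4\}$ we have
$A_{0j}A_{j0}\,y=[A_{0j},[A_{j0},y]]\in\fl$. The two matrices $A_{0j}A_{j0}$ are
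$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, and they generate the
associative algebra $\End(L_0)$. Since $A_{01}$ is invertible, $\fl$ contains
$\Hom(L_1,L_0)$, and by symmetry $\Hom(L_0,L_1)$. With $E_0$, these spaces generate
$\gl(L_0\oplus L_1)$. So $\fl$ contains the two diagonal matrix units of one block, and
hence those of every block, by transitivity. This completes the proof of
Theorem~\ref{t3}.

\end{document}
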